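\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cl}{Cl}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{Assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
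\newcommand{\Fin}{\mathcal{F}_\infty}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}

\title[Rank zero over a division tower]{A non-CM elliptic curve of rank zero over its own division tower}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23, 11G05}
\keywords{Noncommutative Iwasawa theory, division towers, growth of Mordell--Weil ranks, Tate--Shafarevich groups, $\mathbb{Q}$-curves}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve without complex multiplication over a number field $F$.
Its $p$-power torsion points generate a $p$-adic Lie extension $\Fin/F$ of dimension four.
We prove that the Mordell--Weil rank of $E$ can remain bounded in this tower.
For $p=3$ we give an explicit curve, over a field of degree $16$, for which $E(\Fin)$ is a torsion group.
The Selmer groups of this curve are nevertheless large: the $3$-rank of its Tate--Shafarevich group over $F(E[3^n])$ grows at least as fast as $3^{3n}$.
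\end{abstract}

\maketitle

\section{Introduction}
\label{S: Intro}

The Iwasawa theory of elliptic curves began with the problem of following the Mordell--Weil rank up an infinite tower of number fields.
B.~Mazur \cite{mazur72} found the first curves whose rank stays bounded in a cyclotomic $\Z_p$-extension.
By the work of K.~Kato \cite{Kato} and D.~Rohrlich \cite{rohrlich84}, every elliptic curve over $\Q$ has this property.

The tower that gave rise to noncommutative Iwasawa theory is the one generated by the curve itself.
Let $E$ be an elliptic curve without complex multiplication (CM) over a number field $F$, and put
\[
F_n=F(E[p^n]),\qquad \Fin=F(E[p^\infty]).
\]
By a theorem of J.-P.~Serre \cite{Ser72}, the group $\Gal(\Fin/F)$ is open in $\GL_2(\Z_p)$.
The lectures of J.~Coates \cite{Coa99} survey the arithmetic of $E$ over this \emph{division tower}, also called the trivializing extension.

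Two kinds of results are known about the rank of $E(F_n)$.
The first kind gives lower bounds.
M.~Harris \cite{harris} used points on modular curves to construct division towers in which the rank is unbounded.
Under hypotheses on root numbers or parity, Selmer coranks grow at least like $p^{2n}$, see \cite{MR08,CFKS}.
The second kind gives upper bounds at ordinary primes.
These are of order $p^{3n}$ and assume standard conjectures on the Selmer group; see the work of Coates and S.~Howson \cite{CH01}, of P.~C.~Hung and M.~F.~Lim \cite{HL}, and of A.~Ray \cite{Ray21}.
To our knowledge, the analogue of Mazur's examples has been missing.

\begin{question}
\label{question}
Is there a non-CM elliptic curve $E$ over a number field $F$, and a prime $p$, such that $\rank_\Z E(F_n)$ is bounded as $n\to\infty$?
\end{question}

The difficulty is visible in the statistical study of D.~Kundu, A.~Lei and A.~Ray \cite{KLR}.
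They treat three kinds of towers: $\Z_p^2$-extensions, false Tate curve extensions and trivializing extensions.
In the first two, they obtain rank zero at every layer by showing that the $p$-primary Selmer group vanishes at the top.
That cannot be done for a curve over its own division tower.
For $p\geq 5$, the group $\Sel_{p^\infty}(E/\Fin)$ always has infinite $\Z_p$-corank \cite[Theorem~1.5]{CH01}.
To bound the rank, one has to show that a very large Selmer group contains almost no points.

We answer Question~\ref{question} affirmatively.
Let $\cP$ be the set of primes $\ell\equiv 3\pmod 4$ modulo which $x^4-x^2-3$ has four distinct roots.
This set has density $1/16$, and it contains $79$.

\begin{theorem}
\label{main}
Let $F$ be the splitting field of $(x^2+1)(x^4-x^2-3)$ over $\Q$.
The curve
\begin{equation}
\label{E0}
E_0:\ y^2=x^3+54\,(6+7\sqrt{-13})\,x-2484\,(7+\sqrt{-13})
\end{equation}
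has a quadratic twist $E$ over $F$ with $E[3]\subset E(F)$.
The curve $E$ does not have CM, it has good reduction everywhere, and it is ordinary at the primes above $3$.
For $p=3$, the following assertions hold.
\begin{enumerate}
\item The group $E(\Fin)$ is torsion. Equivalently, $\rank_\Z E(F_n)=0$ for all $n$.
\item The Mordell--Weil group remains torsion after adjoining to $\Fin$ all $3$-power roots of $3$ and of all the primes in $\cP$.
\item There is a constant $c>0$ such that $\dim_{\F_3}\Sha(E/F_n)[3]\geq c\cdot 3^{3n}$ for all large $n$.
\end{enumerate}
\end{theorem}

The theorem is unconditional.
It uses neither the finiteness of Tate--Shafarevich groups nor the $\mathfrak{M}_H(G)$-conjecture, and all of the calculations can be done by hand.

Here is the idea.
The field $F$ has an involution $\sigma$ such that $E^\sigma$ is $7$-isogenous to $E$.
We show that $\sigma$ extends to a central involution of the whole tower.
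Then $\Z[\sqrt7]$ acts on every $E(F_n)$, although it does not act on $E$.
Since $3$ splits in this ring, a $3$-descent breaks into two halves, and either half detects the rank.
The local terms which force the Selmer group to grow come from the primes above $3$.
All of these primes are fixed by $\sigma$, and this confines their contribution to one half.
In the other half, the descent over any layer reduces to a calculation with four units of $F$.

The extra endomorphisms attached to a curve isogenous to its conjugates go back to the theory of $\Q$-curves, see \cite{Ribet}.
The extension of the Tate module used in Lemma~\ref{tower descends} is standard in that theory, see \cite{ES01}.
J.~Bosman, P.~Bruin, A.~Dujella and F.~Najman \cite{BBDN,BN} used the resulting action on Mordell--Weil groups to show that certain ranks are even.
Bounding a rank by a descent at a single prime of an endomorphism ring is also classical.
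What is new here is the use of the second prime to avoid the growth that is forced in a division tower, together with an example where this succeeds.

We obtain a single isogeny class, and we do not settle Question~\ref{question} for $F=\Q$.
For curves over $\Q$, the same idea gives a sufficient condition involving finitely many mod $p$ Selmer groups (Theorem~\ref{scalar criterion}).
We have not verified that condition for any curve.

The paper is organized as follows.
Notation and a cohomological lemma are in \S\ref{S: Preliminaries}.
In \S\ref{S: descent} we prove a criterion for rank zero that is valid for every odd prime.
We check its hypotheses for the curve of Theorem~\ref{main} in \S\S\ref{S: curve}--\ref{S: units}, and we finish the proof of that theorem in \S\ref{S: results}.
Appendix~\ref{appendix} contains the variant for curves over $\Q$.

\section{Preliminaries}
\label{S: Preliminaries}

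\subsection{}
Throughout, $p$ is an odd prime.
The absolute Galois group of a field $K$ is denoted by $G_K$.
For a number field $K$, we write $G_{K,p}$ for the Galois group of the maximal extension of $K$ unramified outside $p\infty$, and $G_w$ for a decomposition group at a prime $w$.
Homomorphisms from Galois groups are assumed to be continuous.

Let $E$ be an elliptic curve over a number field $K$, with good ordinary reduction at the primes above $p$.
For $w\mid p$, let $C_w\subset E[p]$ be the kernel of reduction.
It has order $p$.

Suppose that $E[p]\subset E(K)$.
Given $P\in E(K)$, choose $Q$ with $pQ=P$ and set $\phi_P(g)=gQ-Q$.
This defines the Kummer injection
\[
E(K)/pE(K)\hookrightarrow \Hom(G_K,E[p]),\qquad P\mapsto\phi_P.
\]
At a prime of good reduction, inertia acts trivially on the reduction of $Q$.
This gives the following two facts.
\begin{enumerate}[(K1)]
\item If $w\nmid p$ is a prime of good reduction, then $\phi_P$ is unramified at $w$.
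\item If $w\mid p$, then the homomorphism $G_w\to E[p]/C_w$ induced by $\phi_P$ is unramified.
\end{enumerate}

\begin{definition}
When $E[p]\subset E(K)$, put
\[
\cS(E/K)=\bigl\{\phi\in\Hom(G_{K,p},E[p]) : \phi(G_w)\subseteq C_w\text{ for all }w\mid p\bigr\}.
\]
\end{definition}

\subsection{}
The next lemma takes the place of a control theorem.

\begin{lemma}
\label{central}
Let $K'/K$ be a finite Galois extension with group $\cG$, and let $N$ be a finite $\F_p[\cG]$-module.
Suppose that a central element $z\in\cG$ acts on $N$ by a scalar different from $1$.
\begin{enumerate}
\item The restriction map $H^1(K,N)\to\Hom(G_{K'},N)^{\cG}$ is bijective.
\item If $K$ is a non-archimedean local field, then a class in $H^1(K,N)$ whose restriction to $K'$ is unramified is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $z$ acts on $H^i(\cG,N)$ both trivially and by the given scalar.
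Hence these groups vanish for all $i\geq0$, and (1) follows from the inflation--restriction sequence.
In (2), evaluation at Frobenius identifies the unramified homomorphisms $G_{K'}\to N$ with $N$, compatibly with the action of $\cG$.
Since $N^{\cG}=0$, the restricted class is zero.
Now apply (1).
\end{proof}

\section{Descent in the division tower}
\label{S: descent}

\subsection{}
Let $F/k$ be a quadratic extension of number fields with non-trivial automorphism $\sigma$, and let $E$ be an elliptic curve over $F$.

\begin{Assumption}
\label{assumption}
In this section, the following conditions hold.
\begin{enumerate}[(i)]
\item The curve $E$ does not have CM, has good reduction everywhere, and is ordinary at the primes above $p$. Moreover, $E[p]\subset E(F)$.
\item No prime of $k$ above $p$ splits in $F$.
\item There is an isogeny $\pi:E^\sigma\to E$ over $F$ whose degree is prime to $p$ and is not a square.
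\item The map $P\mapsto\pi(\sigma P)$ acts on $E[p]$ by a scalar $a\in\F_p^\times$.
\end{enumerate}
\end{Assumption}

Since $E$ does not have CM, the endomorphism $\pi\circ\pi^\sigma$ is multiplication by an integer $m=\pm\deg\pi$.
By (iii), $m$ is not a square in $\Q$.
By (iv), we have $a^2\equiv m\pmod p$.
Let $\alpha\in\Z_p^\times$ be the square root of $m$ that reduces to $a$.

Let $\Omega$ be the maximal pro-$p$ extension of $k$ that is unramified at every prime which splits in $F/k$.
All other primes, including those above $p$, are allowed to ramify.

\begin{lemma}
\label{tower descends}
The field $\Fin$ is contained in $F\Omega$.
\end{lemma}

\begin{proof}
Define $\rho:G_k\to\GL(T_pE)$ by
\[
\rho(g)x=\begin{cases} gx & \text{if } g\in G_F,\\ \alpha^{-1}\pi(gx) & \text{if } g\notin G_F.\end{cases}
\]
This is a homomorphism, because $\pi$ is defined over $F$ and $\pi\circ\pi^\sigma=\alpha^2$.
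By (i) and (iv), $\rho$ is trivial modulo $p$.
It therefore cuts out a pro-$p$ extension $k_\infty/k$, and $Fk_\infty=\Fin$.
A prime of $k$ that splits in $F$ does not divide $p$, by (ii).
Its inertia groups lie in $G_F$, and they act trivially on $T_pE$ because the reduction is good.
Thus $k_\infty\subset\Omega$.
\end{proof}

\subsection{}
Let $\cS^-(E/F)$ consist of those $\phi\in\cS(E/F)$ which satisfy $\phi(s^{-1}gs)=-\phi(g)$ for all $g\in G_F$ and all $s\in G_k\setminus G_F$.

\begin{theorem}
\label{criterion}
Suppose that Assumption~\ref{assumption} holds and that $\cS^-(E/F)=0$.
Then $E(F\Omega)$ is a torsion group.
In particular, so is $E(\Fin)$.
\end{theorem}

\begin{proof}
Let $L/k$ be a finite Galois subextension of $\Omega$, and suppose that $M=E(FL)$ is infinite.
We shall construct a non-zero element of $\cS^-(E/F)$.
As $p$ is odd,
\[
\cG:=\Gal(FL/k)=\langle\sigma\rangle\times\Delta,
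\]
where $\sigma$ acts trivially on $L$ and $\Delta=\Gal(FL/F)$ is a $p$-group.

\emph{Step 1: choosing a point.}
The endomorphism $u(P)=\pi(\sigma P)$ of $M$ commutes with $\Delta$ and satisfies $u^2=m$.
Since $2\alpha$ is a unit, there is a decomposition
\[
M\otimes\Z_p=M^+\oplus M^-,
\]
with $u$ acting on $M^\pm$ by $\pm\alpha$.
The polynomial $X^2-m$ is irreducible over $\Q$, so the characteristic polynomial of $u$ on $M\otimes\Q$ is a power of it.
Hence $M^+$ and $M^-$ have the same positive $\Z_p$-rank.
The $p$-group $\Delta$ fixes a non-zero vector of $M^-/pM^-\subset M/pM$.
Let $P\in M$ represent this vector.

\emph{Step 2: descending the Kummer class.}
The homomorphism $\phi_P:G_{FL}\to E[p]$ is non-zero and $\Delta$-invariant.
Let $s\in G_L$ lift $\sigma$, and let $pQ=P$.
Then $p\,\pi(sQ)=u(P)$, so for $g\in G_{FL}$ we have
\[
\phi_{u(P)}(g)=g\pi(sQ)-\pi(sQ)=\pi\bigl(s\,\phi_P(s^{-1}gs)\bigr)=a\,\phi_P(s^{-1}gs).
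\]
On the other hand, $u(P)\equiv-aP\pmod{pM}$.
It follows that $\phi_P(s^{-1}gs)=-\phi_P(g)$.

Let $N$ be the group $E[p]$, with $G_k$ acting through the quadratic character of $F/k$.
We have shown that $\phi_P\in\Hom(G_{FL},N)^{\cG}$.
By Lemma~\ref{central}(1) with $z=\sigma$, it is the restriction of a class $\xi\in H^1(k,N)$.
The restriction of $\xi$ to $F$ is a non-zero homomorphism $\phi:G_F\to E[p]$, and it satisfies the sign condition in the definition of $\cS^-(E/F)$.

\emph{Step 3: the local conditions.}
Let $v$ be a finite prime of $k$.
If $v$ splits in $F$, then $v\nmid p$ and $FL/F$ is unramified above $v$.
So $\phi$ is unramified above $v$ by (K1).

Suppose that $v$ does not split in $F$, and let $w$ be the prime of $F$ above it.
A decomposition group of $v$ in $\cG$ has even order, and hence contains $\sigma$.
If $v\nmid p$, then (K1) and Lemma~\ref{central}(2) show that $\xi$ vanishes in $H^1(k_v,N)$.
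If $v\mid p$, then (K2) and Lemma~\ref{central}(2), applied to $N/C_w$, show that $\xi$ vanishes in $H^1(k_v,N/C_w)$.
In the first case $\phi(G_w)=0$, and in the second $\phi(G_w)\subseteq C_w$.

Thus $\phi$ is a non-zero element of $\cS^-(E/F)$, which is a contradiction.
The last assertion follows from Lemma~\ref{tower descends}.
\end{proof}

\section{The curve of interest}
\label{S: curve}

From here until the appendix, $p=3$.

\subsection{}
\label{fields}
Put $k_0=\Q(\sqrt{13})$ and
\[
\theta=\frac{-1+\sqrt{13}}2,\qquad \theta'=\frac{-1-\sqrt{13}}2.
\]
Then $\theta+\theta'=-1$ and $\theta\theta'=-3$.
The two primes of $k_0$ above $3$ are $v=(\theta)$ and $v'=(\theta')$.
The field of Theorem~\ref{main} is
\[
F=k_0\bigl(i,\sqrt\theta,\sqrt{\theta'}\bigr).
\]
The elements $-1,\theta,\theta'$ are independent modulo squares, so $\Gal(F/k_0)\simeq(\Z/2\Z)^3$ and $[F:\Q]=16$.
We set $\sqrt{-13}=i\sqrt{13}$, and define $\sigma,\tau\in\Gal(F/k_0)$ by
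\begin{align*}
\sigma&:\ (i,\sqrt\theta,\sqrt{\theta'})\mapsto(-i,-\sqrt\theta,-\sqrt{\theta'}),\\
\tau&:\ (i,\sqrt\theta,\sqrt{\theta'})\mapsto(i,-\sqrt\theta,-\sqrt{\theta'}).
\end{align*}
The fixed field of $\sigma$ is $k=\Q(\sqrt{-\theta},\sqrt{-\theta'})$, the splitting field of $x^4-x^2-3$.
It contains $\sqrt{-3}$, and $F=k(i)$.
Note that $\sigma$ changes the sign of $\sqrt{-13}$, while $\tau$ fixes it.

\begin{lemma}
\label{primes above 3}
There are two primes of $F$ above each of $v$ and $v'$, all with completion $\Q_3(i,\sqrt3)$.
Each of them is fixed by $\sigma$ and moved by $\tau$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $v$.
We have $k_{0,v}=\Q_3$ and $\theta'\equiv-1\pmod v$.
Therefore
\begin{equation}
\label{square classes}
\theta'\in-(\Q_3^\times)^2,\qquad \theta=-3/\theta'\in3\,(\Q_3^\times)^2.
\end{equation}
The completion is thus as stated, and the decomposition field of $v$ in $F$ is $k_0(\sqrt{-\theta'})$.
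This field is fixed pointwise by $\sigma$ but not by $\tau$.
\end{proof}

\subsection{}
Put $\gamma=-6-7\sqrt{-13}$.
The curve \eqref{E0} is $y^2=x^3-27c_4x-54c_6$, where $c_4=2\gamma$ and $c_6=46(7+\sqrt{-13})$.
One checks that $c_6^2=8(\gamma^3-1728)$, whence
\[
j(E_0)=\gamma^3=11250+3703\sqrt{-13}.
\]

\begin{lemma}
\label{division polynomial}
The $x$-coordinates of the points of order $3$ on $E_0$ lie in $F$, and none of them is fixed by $\tau$.
\end{lemma}

\begin{proof}
After the substitution $x=3z$, the third division polynomial becomes $243$ times
\[
f(z)=z^4-12\gamma z^2-368(7+\sqrt{-13})\,z-12\gamma^2.
\]
Put $r=\sqrt{13}-7i$, $A=8i(15+7\theta')$ and $B=-8i(15+7\theta)$.
Then
\[
r^2=2\gamma-24,\qquad A+B=8\gamma+48,\qquad A-B=184i,\qquad AB=-1728.
\]
Expanding with these identities gives $f(z)=\bigl((z-r)^2-A\bigr)\bigl((z+r)^2-B\bigr)$.
Now $15+7\theta=\theta(3+\theta)^2$, and likewise for $\theta'$.
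So the roots of $f$ are
\[
r\pm2(1+i)(3+\theta')\sqrt{\theta'},\qquad -r\pm2(1-i)(3+\theta)\sqrt{\theta}.
\]
They lie in $F$, and $\tau$ interchanges the two roots in each pair.
\end{proof}

Let $x_0$ be one of these $x$-coordinates, and let $\delta\in F^\times$ be the value of the right side of \eqref{E0} at $x_0$.
Define $E$ to be the twist
\[
E:\ \delta y^2=x^3-27c_4x-54c_6.
\]
By Lemma~\ref{division polynomial}, $G_F$ preserves every line in $E[3]$, so it acts by scalars.
It also fixes the point $(x_0,1)$ of order $3$.
Hence $E[3]\subset E(F)$.

\begin{proposition}
\label{assumption holds}
The curve $E$ and the extension $F/k$ satisfy Assumption~\ref{assumption}.
Furthermore, $C_w\neq C_{\tau w}$ for every prime $w\mid3$ of $F$.
\end{proposition}

\begin{proof}
(i) The field generated by a CM $j$-invariant has a real embedding, whereas $j=j(E)$ generates $\Q(\sqrt{-13})$.
So $E$ does not have CM.
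Since $j$ is integral and $E[3]$ is rational, $E$ has good reduction away from $3$, see \cite[\S2]{ST68}.

Let $w\mid3$.
The norm of $\gamma$ is $673$, so $j$ and $j-1728$ are units at $w$.
Hence there is a curve $E'$ over $F_w$ with invariant $j$ and good reduction.
It is ordinary, because $0$ is the only supersingular invariant in characteristic $3$.
Over $F_w$, the curve $E$ is the twist of $E'$ by a character $\chi$ of order at most $2$, so that $E'[3]\simeq\chi\oplus\chi$.
As $E'[3]$ has a non-zero unramified quotient, $\chi$ is unramified.
Thus $E$ has good ordinary reduction at $w$.

(ii) This is part of Lemma~\ref{primes above 3}.

(iii) We use the classical parametrization of $X_0(7)$, see \cite[\S4]{Elkies}.
It says that for $h\neq0$, the curves with invariants $J(h)$ and $J(49/h)$ are $7$-isogenous over $\overline{\Q}$, where
\[
J(h)=\frac{(h^2+13h+49)(h^2+5h+1)^3}{h}.
\]
Take $h=-6+\sqrt{-13}$, a root of $h^2+12h+49$.
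Then $h^2+13h+49=h$ and $h^2+5h+1=\gamma$, so $J(h)=j$.
Also $49/h=\sigma h$, so $J(49/h)=\sigma j$.
This gives an isogeny $\pi:E^\sigma\to E$ of degree $7$ over $\overline{\Q}$.
As there is no CM, every $G_F$-conjugate of $\pi$ equals $\pm\pi$.
Both curves have rational $3$-torsion, so each conjugate agrees with $\pi$ on $E^\sigma[3]$.
The sign is therefore $+$, and $\pi$ is defined over $F$.

(iv) Let $u$ be the automorphism $P\mapsto\pi(\sigma P)$ of $E[3]$.
Since $\sigma$ fixes the cube roots of unity, the Weil pairing gives $\det u=7=1$ in $\F_3$.
Let $w\mid3$.
Since $\sigma w=w$, both $\sigma$ and $\pi$ respect the kernels of reduction at $w$.
So $u$ preserves the line $C_w$.
Its two eigenvalues then lie in $\{\pm1\}$ and have product $1$, so they are equal.
Finally, $u^2=\pm7$ is a non-zero scalar, so $u$ is semisimple.
Hence $u$ is a scalar.

For the last assertion, let $x_w\in F$ be the $x$-coordinate of the non-zero points of $C_w$.
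The kernel of reduction is unchanged by extension of the base field, so $x_w$ depends only on $E_0$ and $w$.
As $\tau$ fixes the equation of $E_0$, we have $x_{\tau w}=\tau x_w$.
This differs from $x_w$ by Lemma~\ref{division polynomial}.
\end{proof}

\section{Class number and unit calculations}
\label{S: units}

The goal of this section is to show that $\cS^-(E/F)=0$.

\subsection{}
Let $\cU\subset F^\times/F^{\times3}$ be the group of classes which are inverted by $\sigma$ and have valuation divisible by $3$ at every prime not above $3$.
Fix a primitive cube root of unity; it lies in $k$.
Kummer theory then identifies $\cS^-(E/F)$ with the kernel of
\begin{equation}
\label{localization}
\cU\otimes E[3]\longrightarrow\bigoplus_{w\mid3}\bigl(F_w^\times/F_w^{\times3}\bigr)\otimes\bigl(E[3]/C_w\bigr).
\end{equation}
Write $\chi_d$ for the character of $K_d=k_0(\sqrt d)$ over $k_0$.
The characters of $\Gal(F/k_0)$ that send $\sigma$ to $-1$ are the $\chi_d$ with $d\in\{-1,3,\theta,\theta'\}$.
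Accordingly,
\[
\cU=\cU_{-1}\oplus\cU_3\oplus\cU_\theta\oplus\cU_{\theta'}.
\]

\begin{lemma}
\label{dimensions}
The spaces $\cU_{-1}$, $\cU_3$, $\cU_\theta$, $\cU_{\theta'}$ have dimensions $0$, $2$, $1$, $1$, respectively.
\end{lemma}

\begin{proof}
The primes above $3$ are fixed by $\sigma$, so a class in $\cU$ has valuation divisible by $3$ at these primes as well.
Since $[F:k_0]$ is prime to $3$, we obtain exact sequences
\[
0\to\bigl(\mathcal O_{K_d}^\times\otimes\F_3\bigr)^{\chi_d}\to\cU_d\to\Cl(K_d)[3]^{\chi_d}\to0.
\]
For $d=-1$, the outer terms come from $\Q(i)$ and $\Q(\sqrt{-13})$.
These fields have class numbers $1$ and $2$, and unit groups of orders $4$ and $2$.
For $d=3$, the outer terms come from $\Q(\sqrt3)$ and $\Q(\sqrt{39})$.
These fields have class numbers $1$ and $2$, and each has unit rank one.

The fields $K_\theta$ and $K_{\theta'}$ are conjugate, so we treat the second.
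Since $\theta^2-4=\theta'$, it is generated over $k_0$ by a root $\eta$ of
\begin{equation}
\label{eta}
\eta^2+\theta\eta+1=0.
\end{equation}
Hence its discriminant has absolute value at most $13^2\cdot3=507$.
It has two real places and one complex place, so its Minkowski bound is at most
\[
\frac4\pi\cdot\frac{4!}{4^4}\sqrt{507}<3.
\]
It has no ideal of norm $2$, because $2$ is inert in $k_0$.
Its class number is therefore $1$.
Its unit rank is $2$, that of $k_0$ is $1$, and its only roots of unity are $\pm1$.
The result follows.
\end{proof}

\begin{lemma}
\label{local injectivity}
The following assertions hold.
\begin{enumerate}
\item For $w\mid v$, the map $\cU_{\theta'}\to F_w^\times/F_w^{\times3}$ is injective. The same is true of $\cU_\theta$ for $w\mid v'$.
\item The field $K_3$ has one prime above each of $v$ and $v'$. A class in $\cU_3$ that is a cube in both of these completions is trivial.
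\end{enumerate}
\end{lemma}

\begin{proof}
(1) The unit $\eta$ of \eqref{eta} has norm $1$ over $k_0$, so its class lies in $\cU_{\theta'}$.
By \eqref{square classes}, the completion of $K_{\theta'}$ above $v$ is $\Q_3(i)$.
In this field, a cube that is congruent to $1$ modulo $3$ is congruent to $1$ modulo $9$.
But $-\eta^2=1+\theta\eta$, and $\theta\eta$ has valuation one.
So $\eta$ is not a cube in $\Q_3(i)$, and hence not in its quadratic extension $F_w$.
As $\cU_{\theta'}$ has dimension one, the first claim follows.
The second is symmetric.

(2) Both completions are $\Q_3(\sqrt3)$.
The rule $b+c\sqrt3\mapsto c/b \bmod 3$ defines a homomorphism $\Z_3[\sqrt3]^\times\to\F_3$, which is trivial on cubes.
We have $\sqrt{13}\equiv1\pmod v$ and $\sqrt{13}\equiv-1\pmod{v'}$.
Applying the homomorphism at $v$ and $v'$ to two units that define classes in $\cU_3$, we find
\[
2+\sqrt3\mapsto(-1,-1),\qquad 25+4\sqrt{13}\sqrt3\mapsto(1,-1).
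\]
These vectors are independent over $\F_3$.
Since $\cU_3$ has dimension two, the two units form a basis of it, and the claim follows.
\end{proof}

\subsection{}
We now combine these calculations with the position of the lines $C_w$.

\begin{proposition}
\label{vanishing}
We have $\cS^-(E/F)=0$.
\end{proposition}

\begin{proof}
Let $\Phi=\Phi_3+\Phi_\theta+\Phi_{\theta'}$ lie in the kernel of \eqref{localization}, with $\Phi_d\in\cU_d\otimes E[3]$.
Let $w\mid v$.
By \eqref{square classes}, the group $\Gal(F_w/\Q_3)$ acts on $\cU_{\theta'}$ through the character of $\Q_3(i)$, and on $\cU_3\oplus\cU_\theta$ through the character of $\Q_3(\sqrt3)$.
The images of these two spaces in $F_w^\times/F_w^{\times3}$ therefore meet trivially.
Hence $\Phi_{\theta'}$ satisfies the local condition at $w$ on its own.
By Lemma~\ref{local injectivity}(1), this means that $\Phi_{\theta'}\in\cU_{\theta'}\otimes C_w$.
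The same holds at $\tau w$, and $C_w\cap C_{\tau w}=0$ by Proposition~\ref{assumption holds}.
So $\Phi_{\theta'}=0$.
Using the primes above $v'$, we get $\Phi_\theta=0$ in the same way.

It remains to treat $\Phi=\Phi_3$.
The primes $w$ and $\tau w$ lie over the same prime of $K_3$.
Let $K_{3,v}$ be the completion there, and put $Y=K_{3,v}^\times/K_{3,v}^{\times3}$.
The extensions $F_w$ and $F_{\tau w}$ of $K_{3,v}$ are quadratic, so no non-trivial class in $Y$ becomes a cube in them.
The image of $\Phi_3$ in $Y\otimes E[3]$ thus lies in $Y\otimes(C_w\cap C_{\tau w})=0$.
The same is true at $v'$, so $\Phi_3=0$ by Lemma~\ref{local injectivity}(2).
\end{proof}

\section{Results for the Mordell--Weil and Tate--Shafarevich groups}
\label{S: results}

\subsection{}
The properties of $E$ listed at the start of Theorem~\ref{main} were proved in \S\ref{S: curve}.

\begin{proof}[Proof of Theorem~\ref{main}(1) and (2)]
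By Propositions~\ref{assumption holds} and \ref{vanishing}, Theorem~\ref{criterion} applies.
So $E(F\Omega)$ and $E(\Fin)$ are torsion groups, which gives (1).

A prime in $\cP$ splits completely in $k$, and the primes above it are inert in $F=k(i)$.
Thus its Frobenius in $\Gal(F/\Q)$ is the central element $\sigma$.
Apart from finitely many primes, this condition characterizes $\cP$, so the density is $1/16$ by the Chebotarev density theorem.
For $\ell\in\cP\cup\{3\}$, the extension $k(\mu_{3^\infty},\ell^{1/3^\infty})/k$ is pro-$3$ and unramified outside $3\ell$.
It is therefore contained in $\Omega$, and (2) follows.
\end{proof}

\begin{remark}
Every conjugate of $E$ under $\Gal(F/\Q)$ has rational $3$-torsion and has invariant $j$ or $\sigma j$.
By the argument for (iii) in Proposition~\ref{assumption holds}, it is isogenous to $E$ over $F$.
So the Weil restriction $B$ of $E$ to $\Q$ is a non-CM abelian variety over $\Q$ with $\Q(B[3^\infty])=\Fin$.
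It too has rank zero over its own division tower.
\end{remark}

\subsection{}
We turn to the lower bound for $\Sha$.
The complex below is a simple case of the Selmer complexes of J.~Nekov\'a\v{r} \cite{Nek06}.
Fix $n\geq1$, and let $R$ be the group algebra over $\F_3$ of the $3$-group $\Gal(F_n/F)$.
For a finite $R$-module $N$, let $\widetilde H^i(N)$ be the $i$-th cohomology group of
\[
\operatorname{Cone}\Bigl(C^\bullet\bigl(G_{F,3},E[3]\otimes N\bigr)\longrightarrow\bigoplus_{w\mid3}C^\bullet\bigl(G_{F_w},(E[3]/C_w)\otimes N\bigr)\Bigr)[-1],
\]
where $C^\bullet$ denotes continuous cochains.
A short exact sequence of $R$-modules gives a long exact sequence of these groups.
The Galois groups involved have $3$-cohomological dimension at most $2$, so $\widetilde H^i(N)=0$ for $i>3$.
Put $h(N)=\dim_{\F_3}\widetilde H^1(N)$.

\begin{lemma}
\label{subquotient}
We have $h(\F_3)\geq2$, and $h(N)\geq h(N')$ for every subquotient $N'$ of $N$.
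\end{lemma}

\begin{proof}
First take $N=\F_3$.
Then $\widetilde H^0(\F_3)=\bigcap_wC_w=0$.
By the Poitou--Tate sequence \cite[(8.6.10)]{NSW}, the image of $H^2(G_{F,3},E[3])$ in
\[
\bigoplus_{w\mid 3}H^2(F_w,E[3])\simeq\bigoplus_{w\mid 3}E[3]
\]
consists of the tuples with sum zero.
Since $\sum_wC_w=E[3]$, these tuples surject onto $\bigoplus_wE[3]/C_w$.
So $\widetilde H^3(\F_3)=0$.
By the Euler characteristic formulas \cite[(7.3.1) and (8.7.4)]{NSW}, the alternating sum of the dimensions of the cohomology groups is $-16$ for the global complex and $-4$ for each of the four local complexes.
For the cone it is therefore zero.
Finally, $\widetilde H^1(\F_3)$ contains the cokernel of $E[3]\to\bigoplus_wE[3]/C_w$, which has dimension $2$.

Every finite $R$-module is a successive extension of copies of $\F_3$.
Hence, for all $N$,
\[
\widetilde H^0(N)=\widetilde H^3(N)=0,\qquad \dim\widetilde H^2(N)=h(N).
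\]
The vanishing of $\widetilde H^0$ shows that $\widetilde H^1$ preserves injections, so $h$ does not increase on passing to a submodule.
The vanishing of $\widetilde H^3$ shows that $\widetilde H^2$ preserves surjections, so $h$ does not increase on passing to a quotient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
The group $\Gal(F_n/F)$ embeds in the image of $U=1+3M_2(\Z_3)$ in $\GL_2(\Z/3^n\Z)$.
The group $U$ is uniform of dimension $4$.
By \cite[Theorem~7.24]{DDMS}, the graded ring of $\F_3[[U]]$ for the augmentation filtration is a polynomial ring in the symbols of four elements $g_i-1$, with $g_i\in U$.
Each $g_i$ has order dividing $3^{n-1}$ modulo $3^n$, so $(g_i-1)^{3^{n-1}}$ vanishes in the group algebra of the finite quotient.
It follows that the augmentation ideal $I$ of $R$ satisfies $I^{4\cdot3^{n-1}}=0$.
Some $I^t/I^{t+1}$ is thus a trivial module of dimension at least $[F_n:F]/(4\cdot3^{n-1})$.
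By Lemma~\ref{subquotient} and the open image theorem \cite{Ser72},
\begin{equation}
\label{hR}
h(R)\geq\frac{[F_n:F]}{2\cdot3^{n-1}}\gg3^{3n}.
\end{equation}

Let $s_n$ be the number of primes of $F_n$ above $3$.
By Shapiro's lemma and the long exact sequence of the cone, $\widetilde H^1(R)$ surjects onto $\cS(E/F_n)$ with kernel of dimension at most $s_n$.

We compare $\cS(E/F_n)$ with the usual Selmer group $\Sel_3(E/F_n)$.
Away from $3$ the reduction is good, so unramified classes satisfy the Selmer condition.
Let $K$ be a completion of $F_n$ at a prime $w\mid3$, let $d=[K:\Q_3]$, and let $\widehat E(K)$ be the group of points of the formal group.
The Kummer map of the formal group embeds $\widehat E(K)/3\widehat E(K)$, of dimension $d+1$, in $H^1(K,C_w)$, of dimension $d+2$.
Classes in its image satisfy the Selmer condition.
So each prime above $3$ imposes at most one further linear condition on $\cS(E/F_n)$, and
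\[
\dim\Sel_3(E/F_n)\geq h(R)-2s_n.
\]

The field $K$ contains $\mu_{3^n}$, so its ramification index is $\gg3^n$.
Its residue degree is also $\gg3^n$, because Frobenius acts on the $3$-adic Tate module of the reduced curve by a fixed unit of infinite order.
Hence $s_n=O(3^{2n})$.
By part (1), $E(F_n)$ is finite, so $E(F_n)/3E(F_n)$ has dimension $2$.
We conclude that
\[
\dim\Sha(E/F_n)[3]\geq h(R)-2s_n-2,
\]
and the assertion follows from \eqref{hR}.
\end{proof}

\begin{remark}
For large $n$, the group $\Gal(\Fin/F_n)$ is generated by four elements.
So the kernel of $\Sel_3(E/F_n)\to\Sel_{3^\infty}(E/\Fin)$ has dimension at most $8$.
It follows that $\Sel_{3^\infty}(E/\Fin)$ has infinitely many elements of order $3$.
By Theorem~\ref{main}(1), this Selmer group is equal to $\Sha(E/\Fin)[3^\infty]$.
\end{remark}

\appendix
\section{A criterion that applies over $\Q$}
\label{appendix}

For a curve over $\Q$, the operator $u$ of \S\ref{S: descent} is not available.
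Scalar matrices of finite order in the Galois group can take its place.

Let $F$ be any number field and let $p\geq5$.
Let $E$ be an elliptic curve over $F$ with integral $j$-invariant and good ordinary reduction at the primes above $p$.
Let $Z\subset\mu_{p-1}\subset\GL(T_pE)$ be a group of scalars contained in the image of $G_w$ for every $w\mid p$, and let $e=\#Z$.
An irreducible $\F_p$-representation $W$ of $\Gal(F_1/F)$ has \emph{weight} $c\in\Z/e\Z$ if every $z\in Z$ acts on it by $z^c$.
Let $\cS(W)$ be the group of classes in $H^1(F,\Hom(W,E[p]))$ that are unramified outside $p$ and vanish in $H^1(F_w,\Hom(W,E[p]/C_w))$ for all $w\mid p$.
We call $c$ \emph{regular} if $c\neq1$ and $\cS(W)=0$ for each of the finitely many $W$ of weight $c$.

\begin{theorem}
\label{scalar criterion}
Suppose that for every divisor $d$ of $e$, there is a regular element of order $d$ in $\Z/e\Z$.
Then $E(\Fin)$ is a torsion group.
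\end{theorem}

\begin{proof}
Suppose that $E(F_n)$ is infinite for some $n\geq1$.
The $\Q[Z]$-module $E(F_n)\otimes\Q$ then contains a copy of $\Q(\mu_d)$ for some $d\mid e$.
So every character $Z\to\Z_p^\times$ of order $d$ occurs in $E(F_n)\otimes\Z_p$.
In particular, $z\mapsto z^c$ occurs for some regular $c$.
The corresponding eigenspace of $E(F_n)/pE(F_n)$ contains an irreducible $\Gal(F_n/F)$-submodule $W$.
The normal $p$-subgroup $\Gal(F_n/F_1)$ acts trivially on $W$, and $W$ has weight $c$.

Put $N=\Hom(W,E[p])$.
The Kummer map on $W$ is a non-zero Galois-invariant element of $\Hom(G_{F_n},N)$.
A generator $z$ of $Z$ acts on $N$ by $z^{1-c}\neq1$.
By Lemma~\ref{central}(1), our element comes from a non-zero class $\xi\in H^1(F,N)$.
By (K2) and Lemma~\ref{central}(2), $\xi$ satisfies the conditions at the primes above $p$.
At a prime $w\nmid p$, the curve acquires good reduction over $F_n$, and the inertia group in $\Gal(F_n/F)$ has order dividing $24$, see \cite[\S2]{ST68}.
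This order is prime to $p$, so (K1) shows that $\xi$ is unramified at $w$.
Thus $\xi\in\cS(W)$, contradicting the regularity of $c$.
\end{proof}

\end{document}
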